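\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs,fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\scriptA}{\mathscr{A}}
\newcommand{\scriptF}{\mathscr{F}}
\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Average}{Average}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Even $K$-groups without class groups]{The average $3$-torsion in even
$K$-groups of quadratic fields, without class groups}
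\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jordan, Klagsbrun, Poonen, Skinner, and Zaytman found the mean number of
$3$-torsion elements in $K_{2n}(\cO_F)$ for quadratic fields $F$ of either
signature. We give a shorter proof, which expresses that number directly
as a count of cubic fields, without passing through class groups or
Brauer groups.
\end{abstract}

\maketitle

\section{Introduction}

Davenport and Heilbronn \cite{DH71} computed the mean number of $3$-torsion
ideal classes of a quadratic field, and Cohen and Lenstra \cite{CL84}
explained the answer by a probabilistic model that applies to every odd prime.
Jordan, Klagsbrun, Poonen, Skinner, and Zaytman \cite{JKPSZ20} proposed such a
model for the finite groups $K_{2n}(\cO_F)$, where $\cO_F$ is the ring of
integers of a quadratic field $F$. They supported it with the following
theorem on the $3$-torsion subgroup $K_{2n}(\cO_F)_3$, of which we give a
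simpler proof.

\begin{theorem}[Theorem 1.2 in \cite{JKPSZ20}]
\label{T:main}
Let $n \ge 1$, and order the quadratic fields $F$ of one signature by absolute
discriminant. Then the mean of $\#K_{2n}(\cO_F)_3$ exists and has the value
shown:
\begin{center}
\begin{tabular}{c||c|c}
& \textup{real} & \textup{imaginary} \\ \hline \hline
\textup{$n$ even} & $25/12$ & $11/4$ \\ \hline
\textup{$n$ odd} & $9/4$ & $19/12$
\end{tabular}
\end{center}
\end{theorem}

\begin{remark}
We also recover the finer averages in which the discriminant is confined to
one coset of $\Q_3^{\times 2}$, that is, the case $p=3$ of
\cite[Conjecture~8.7]{JKPSZ20}. See \eqref{E:refined}.
\end{remark}

\subsection{Methods}

The proof in \cite{JKPSZ20} replaces $K_{2n}(\cO_F)_3$ by the quotient
$K_{2n}(\cO_F)/3$, which is an \'etale $H^2$. This is broken into pieces of a
class group and a Brauer group attached to $F(\zeta_3)$. Descent to quadratic
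fields uses purity and Gysin sequences (Lemma~2.3 of the corrected version),
and class field theory then converts ideal classes into cubic fields.

We keep the torsion subgroup. It is a quotient of an $H^1$ by a subgroup of
known order, and a $1$-cocycle with values in a module of order $3$ is already
a homomorphism to $S_3$, so it defines a cubic algebra. This gives an exact
formula for $\#K_{2n}(\cO_F)_3$ (Theorem~\ref{T:formula}), which counts cubic
fields with no condition on their splitting or ramification at $3$. The only
descent required is inflation--restriction for a quadratic extension. The
same two lemmas that give the formula, applied over $\Q_3$, give the local
density at $3$, so the cubic extensions of $\Q_3$ need not be listed.

Two deep inputs remain, and the original proof relies on both. One is the
computation of $K$-groups of number rings by Quillen, Borel, and
Voevodsky--Rost (Theorem~\ref{T:K}); we use it in degrees $2n$ and $2n+1$,
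whereas the original proof needs only degree $2n$. The other is the count of
cubic fields with local conditions (Theorem~\ref{T:BST}). Beyond these two
quoted theorems, no class field theory or duality theorem is used, and no
result of \cite{JKPSZ20} is assumed.

\subsection{Prior work}

The cohomological study of torsion in $K_2$ of number fields begins with
Tate \cite{Ta76}. Formulas for the $p$-rank of $K_2(\cO_F)$ in terms of class
groups are due to Keune \cite{Ke89} and Browkin \cite{Br92}, and
{\O}stv{\ae}r \cite{Os03} derived rank formulas for even $K$-groups from
$K$-theory with finite coefficients. Lemma~\ref{L:Bockstein} is a standard
argument of this kind. The dictionary between cocycles and cubic algebras is
also standard (see, for example, O'Dorney \cite{OD21}), as is the weighting
of algebras by counting Galois representations (see Kedlaya \cite{Ke07}).

The closest results concern the average order of our $H^1$ under other names.
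For $n$ even it is a Selmer group, which Klagsbrun \cite[Theorem~4]{Kl17}
averages by the class group method of \cite{JKPSZ20}. For $n$ odd it is the
group of cubic characters of the ray class group of conductor $9$, whose
average order Varma \cite[Theorem~1]{Va16} finds by counting the same cubic
fields as we do, sorted by conductor. Together with Lemma~\ref{L:Bockstein},
each of these theorems would give one row of Theorem~\ref{T:main}. We use
neither, and treat both rows by one calculation. The principle that the mean
number of nonzero Selmer classes is a product of local ratios appears, for
$3$-isogenies, in the work of Bhargava, Klagsbrun, Lemke Oliver, and Shnidman
\cite{BKLS19}; our calculation has the same shape.

\subsection{Notation}

For an abelian group $T$, write $T_3$ and $T/3$ for the kernel and cokernel
of multiplication by $3$. A number field $k$ has ring of integers $\cO_k$ and
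discriminant $d_k$. A \emph{cubic algebra} is an \'etale algebra of degree
$3$; algebras and fields are counted up to isomorphism. For an \'etale
$\Q_p$-algebra $A$, let $\Disc(A)$ be the discriminant of its maximal order,
written as a power of $p$.

Let $k$ be a field of characteristic $0$, with absolute Galois group $G_k$.
For $a \in k^\times$, let $\chi_a \colon G_k \to \{\pm1\}$ give the action on
$\sqrt{a}$, and let $M_a$ be $\F_3$ with $G_k$ acting through $\chi_a$.
We fix $n \ge 1$ and put $t := (-3)^{n+1}$, so that
\[
	\mu_3 \simeq M_{-3}, \qquad \mu_3^{\otimes(n+1)} \simeq M_t.
\]
If $k$ is a number field, let $H^1_{\ur}(k,M_a) \subseteq H^1(k,M_a)$ consist
of the classes that vanish on the inertia group of every finite place of
$\overline{k}$ \emph{not above $3$}. Define
\[
	h(k,M_a) := \frac{\#H^1(k,M_a)}{\#H^0(k,M_a)}, \qquad
	h_{\ur}(k,M_a) := \frac{\#H^1_{\ur}(k,M_a)}{\#H^0(k,M_a)}.
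\]
We allow the value $\infty$, though all the values we need turn out to be
finite.

\section{From $K$-theory to first cohomology groups}

We start by quoting what we need from $K$-theory. Part (b) below is the
Quillen--Lichtenbaum conjecture at the prime $3$, which follows from the
Voevodsky--Rost theorem.

\begin{theorem}[\cite{Qu73}, \cite{Bo74}; Theorem 70 and its proof in \cite{We05}]
\label{T:K}
Let $k$ be a number field with $r_1$ real and $r_2$ complex places.
\begin{enumerate}[\upshape (a)]
\item The group $K_{2n}(\cO_k)$ is finite. The group $K_{2n+1}(\cO_k)$ is
finitely generated, and its rank $\rho(k)$ is $r_1+r_2$ for $n$ even and
$r_2$ for $n$ odd.
\item For $j=1,2$, we have
$K_{2n+2-j}(\cO_k) \otimes \Z_3 \simeq
H^j_{\textup{\'et}}(\cO_k[1/3],\Z_3(n+1))$.
\end{enumerate}
\end{theorem}

\begin{lemma}
\label{L:Bockstein}
Every number field $k$ satisfies
$\#K_{2n}(\cO_k)_3 = 3^{-\rho(k)} \, h_{\ur}(k,M_t)$.
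\end{lemma}

\begin{proof}
The inertia groups away from $3$ act trivially on $M_t$, and the quotient of
$G_k$ by the closed subgroup that they generate is $\pi_1(\Spec \cO_k[1/3])$.
Hence $H^1_{\textup{\'et}}(\cO_k[1/3],M_t) = H^1_{\ur}(k,M_t)$.

Write $T^j := H^j_{\textup{\'et}}(\cO_k[1/3],\Z_3(n+1))$. Then $T^0=0$,
because the $3$-adic cyclotomic character has infinite image. The cohomology
sequence of $0 \to \Z_3(n+1) \xrightarrow{3} \Z_3(n+1) \to M_t \to 0$
therefore gives $H^0(k,M_t) \simeq (T^1)_3$ and an exact sequence
\[
	0 \longrightarrow T^1/3 \longrightarrow H^1_{\ur}(k,M_t)
	\longrightarrow (T^2)_3 \longrightarrow 0.
\]
By Theorem~\ref{T:K}, $(T^2)_3 \simeq K_{2n}(\cO_k)_3$, and $T^1$ is a
finitely generated $\Z_3$-module of rank $\rho(k)$, so
$\#(T^1/3) = 3^{\rho(k)} \, \#(T^1)_3$. Now compare orders.
\end{proof}

\section{From first cohomology groups to cubic fields}

This section proves two lemmas, each over both $\Q_3$ and $\Q$, and deduces
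the formula for $\#K_{2n}(\cO_F)_3$.

\begin{lemma}
\label{L:quadratic}
Let $a,b \in k^\times$, with $b$ not a square, and let $k'=k(\sqrt{b})$.
\begin{enumerate}[\upshape (a)]
\item If $k=\Q_3$, then $h(k',M_a) = h(k,M_a) \, h(k,M_{ab})$.
\item If $k=\Q$, then
$h_{\ur}(k',M_a) = h_{\ur}(k,M_a) \, h_{\ur}(k,M_{ab})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The modules $M_a$ and $M_{ab}$ agree on $G_{k'}$, and the two resulting
actions of the generator of $\Gal(k'/k)$ on $H^j(k',M_a)$ differ by a sign.
Since $2$ is invertible in $\F_3$, inflation--restriction identifies
$H^j(k,M_a)$ and $H^j(k,M_{ab})$ with the two eigenspaces, for $j=0,1$.
This proves~(a).

For (b), the inertia groups of $G_{k'}$ away from $3$ are the groups
$I \cap G_{k'}$, where $I$ is an inertia group of $G_\Q$ away from $3$.
Conjugation by $G_\Q$ permutes them, so $H^1_{\ur}(k',M_a)$ is the sum of its
two eigenspaces. Since $[I : I \cap G_{k'}] \le 2$, a class over $\Q$
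vanishes on $I$ if and only if it vanishes on $I \cap G_{k'}$. These
eigenspaces are therefore $H^1_{\ur}(\Q,M_a)$ and $H^1_{\ur}(\Q,M_{ab})$.
\end{proof}

\begin{corollary}
\label{C:values}\hfill
\begin{enumerate}[\upshape (a)]
\item For $b \in \Q_3^\times$, the value of $h(\Q_3,M_{-3b})$ is $9$ if $b$
is a square, and $3$ otherwise.
\item We have $h_{\ur}(\Q,M_t) = 3^{\rho(\Q)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Kummer theory gives $H^1(k,\mu_3) = k^\times/3$.
\begin{enumerate}[\upshape (a)]
\item If $[k:\Q_3]=m$, then $k^\times$ is the product of $\Z \times \Z_3^m$
and a finite group, so $h(k,\mu_3)=3^{m+1}$. Taking $m=1$ settles the case in
which $b$ is a square. Otherwise Lemma~\ref{L:quadratic}(a) gives
$h(\Q_3,M_{-3b}) = 27/9$.
\item For $k=\Q$ and for $k=\Q(\sqrt{-3})$, the ring $\cO_k[1/3]$ is a
principal ideal domain whose unit group has rank $1$. Thus
$H^1_{\ur}(k,\mu_3) = \cO_k[1/3]^\times/3$ and $h_{\ur}(k,\mu_3)=3$. In
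particular $h_{\ur}(\Q,M_{-3})=3$, which is the claim for $n$ even.
Lemma~\ref{L:quadratic}(b) with $a=b=-3$ gives $h_{\ur}(\Q,M_1)=1$, which is
the claim for $n$ odd.\qedhere
\end{enumerate}
\end{proof}

\begin{lemma}
\label{L:cubic}
For $a \in k^\times$, let $\scriptA(k,a)$ be the set of cubic $k$-algebras
with discriminant in $a k^{\times 2}$.
\begin{enumerate}[\upshape (a)]
\item We have $h(\Q_3,M_a) = \sum_{A \in \scriptA(\Q_3,a)} 2/\#\Aut A$.
\item We have $h_{\ur}(\Q,M_a) = \sum_A 2/\#\Aut A$, summed over the
$A \in \scriptA(\Q,a)$ in which no prime $p \ne 3$ is totally ramified.
\end{enumerate}
\end{lemma}

\begin{proof}
Cubic $k$-algebras $A$ correspond to conjugacy classes of continuous
homomorphisms $\phi \colon G_k \to S_3$. The centralizer of $\phi(G_k)$ is
isomorphic to $\Aut A$, so $A$ arises from $6/\#\Aut A$ homomorphisms. Also,
$A \in \scriptA(k,a)$ if and only if the sign of $\phi$ is $\chi_a$.

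View $S_3$ as the group of maps $x \mapsto \pm x + c$ of $\F_3$; the sign of
such a permutation is the coefficient of $x$. The homomorphisms with sign
$\chi_a$ are then given by
\[
	\phi(g)(x) = \chi_a(g)\,x + c(g),
\]
where $c$ runs over the $1$-cocycles $G_k \to M_a$. Each cohomology class
contains $3/\#H^0(k,M_a)$ cocycles, so there are $3\,h(k,M_a)$ homomorphisms.
Comparing the two counts proves~(a).

The cocycle $c$ is a coboundary on a subgroup $I$ exactly when $\phi(I)$ fixes
a point of $\F_3$. As there are only three points, this means that $\phi(I)$
is not transitive. If $I$ is an inertia group at $p$, it means that $p$ is not
totally ramified in $A$. Restricting both counts accordingly proves~(b).
\end{proof}

For a quadratic field $F$, let $N(F)$ be the number of cubic fields $L$ such
that $d_L \in t\,d_F\,\Q^{\times 2}$ and no prime $p \ne 3$ is totally
ramified in $L$. Put
\[
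	u := \rho(F)-\rho(\Q) =
	\begin{cases}
	1, & \textup{if $(-1)^n d_F>0$;} \\
	0, & \textup{if $(-1)^n d_F<0$.}
	\end{cases}
\]

\begin{theorem}
\label{T:formula}
For every quadratic field $F \ne \Q(\sqrt{-3})$,
\[
	\#K_{2n}(\cO_F)_3 = 3^{-u} \bigl(1+2N(F)\bigr).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{L:Bockstein}, Lemma~\ref{L:quadratic}(b), and
Corollary~\ref{C:values}(b), the left side equals
\[
	3^{-\rho(F)} \, h_{\ur}(\Q,M_t) \, h_{\ur}(\Q,M_{t d_F})
	= 3^{-u} \, h_{\ur}(\Q,M_{t d_F}).
\]
Apply Lemma~\ref{L:cubic}(b), noting that $t d_F$ is not a square. The only
algebra in the sum that is not a field is $\Q \times \Q(\sqrt{t d_F})$, which
contributes $1$. Each field in the sum is non-Galois, so it contributes $2$.
\end{proof}

\section{The average order of the $3$-torsion subgroup}

It remains to average $N(F)$. Fix a sign and an element
$\delta \in \Q_3^\times$. Let $\scriptF$ be the family of quadratic fields
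$F \ne \Q(\sqrt{-3})$ such that $d_F$ has this sign and lies in
$\delta\,\Q_3^{\times 2}$, and let $\scriptF_{<X}$ consist of those with
$|d_F|<X$. Both $u$ and the $3$-part $q \in \{1,3\}$ of $d_F$ are constant on
$\scriptF$. Put $C := \prod_{p \ne 3} (1-p^{-2})$.

\subsection{Counting quadratic fields}

\begin{proposition}
\label{P:quadratic}
We have $\#\scriptF_{<X} = \dfrac{C}{6q} X + o(X)$.
\end{proposition}

\begin{proof}
The discriminants of quadratic fields are the integers $d \ne 1$ that are
congruent to $1$, $5$, $8$, $9$, $12$, or $13$ modulo $16$ and are not
divisible by the square of an odd prime. For such $d$, the condition
$d \in \delta\,\Q_3^{\times 2}$ prescribes one nonzero residue class modulo
$3q$. Fewer than $\sum_{p>P} X/p^2 < X/P$ positive integers below $X$ are
divisible by the square of a prime $p>P$. We may therefore impose the
conditions at the primes $p \le P$ and let $P \to \infty$, which gives the
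density
$\frac{6}{16} \cdot \frac{1}{3q} \prod_{p \ge 5}(1-p^{-2}) = \frac{C}{6q}$.
\end{proof}

\subsection{Counting cubic fields}

We quote the Davenport--Heilbronn count in the form given by Bhargava,
Shankar, and Tsimerman, restricted to maximal orders.

\begin{theorem}[Theorem 8 in \cite{BST13}]
\label{T:BST}
Let $A_\infty$ be a cubic $\R$-algebra. For each prime $p$, let $\Sigma_p$ be
a set of cubic $\Q_p$-algebras, and assume that for all large $p$ it contains
every one that is not totally ramified. Then the number of cubic fields $L$
with $|d_L|<Y$, $L \otimes \R \simeq A_\infty$, and
$L \otimes \Q_p \in \Sigma_p$ for all $p$ is
\[
	\frac{1}{2\,\#\Aut A_\infty}
	\prod_p \Biggl( \frac{p-1}{p} \sum_{A \in \Sigma_p}
	\frac{1}{\Disc(A)\,\#\Aut A} \Biggr) Y + o(Y).
\]
\end{theorem}

For $p \ne 3$, take $\Sigma_p$ to be the set of all cubic $\Q_p$-algebras that
are not totally ramified. The three unramified algebras contribute
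$\frac16+\frac12+\frac13=1$ to the sum. The others are $\Q_p \times B$ with
$B$ a ramified quadratic field. They contribute $\frac12 \cdot \frac2p$ if $p$
is odd, and $\frac12(\frac24+\frac48)$ if $p=2$, which is $1/p$ in both cases.
Thus the factors at the primes $p \ne 3$ have product $C$.

\begin{proposition}
\label{P:cubic}
We have
\[
	\sum_{F \in \scriptF_{<X}} 2N(F)
	= 3^{u-1} \, h(\Q_3,M_{t\delta}) \cdot \frac{C}{6q} X + o(X).
\]
\end{proposition}

\begin{proof}
Let $L$ be a cubic field with $L \otimes \Q_p \in \Sigma_p$ for all
$p \ne 3$. For each such $p$, the algebra $L \otimes \Q_p$ is either the
unramified cubic field or $\Q_p \times \Q_p[x]/(x^2-d_L)$. In both cases
$d_L$ has the same $p$-part as the discriminant of $\Q(\sqrt{d_L})$.
Multiplying the radicand by $-3$ changes a fundamental discriminant $d$ into
$-3d$ or $-d/3$. Hence the field $F := \Q(\sqrt{t d_L})$ satisfies
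\begin{equation}
\label{E:disc}
	\frac{|d_L|}{\Disc(L \otimes \Q_3)} = \frac{|d_F|}{\Disc(F \otimes \Q_3)}.
\end{equation}
If $F$ is $\Q$ or $\Q(\sqrt{-3})$, then $L$ is unramified outside $3$. By
Hermite's theorem there are only finitely many such $L$, and we ignore them.
Every other $L$ is counted in $N(F)$ for this $F$ and no other.

Let $A_\infty$ be $\R^3$ if $u=0$, and $\R \times \C$ if $u=1$, so that
$\#\Aut A_\infty = 6/3^u$. Then $F \in \scriptF$ if and only if
$L \otimes \R \simeq A_\infty$ and the algebra $A := L \otimes \Q_3$ lies in
the finite set $\scriptA(\Q_3,t\delta)$. In that case \eqref{E:disc} turns the
inequality $|d_F|<X$ into $|d_L| < \Disc(A) X/q$. By Theorem~\ref{T:BST} with
$\Sigma_3=\{A\}$, the number of these $L$ for a given $A$ is
\[
	\frac{3^u}{12} \cdot C \cdot \frac{2}{3\Disc(A)\,\#\Aut A}
	\cdot \frac{\Disc(A) X}{q} + o(X)
	= \frac{3^{u-1}}{\#\Aut A} \cdot \frac{C}{6q} X + o(X).
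\]
The discriminant of $A$ has cancelled. Multiply by $2$, sum over $A$, and
apply Lemma~\ref{L:cubic}(a).
\end{proof}

\subsection{End of proof}

Theorem~\ref{T:formula} and Propositions \ref{P:quadratic} and~\ref{P:cubic}
show that the mean of $\#K_{2n}(\cO_F)_3$ over $\scriptF$ is
$3^{-u} + h(\Q_3,M_{t\delta})/3$. By Corollary~\ref{C:values}(a) with
$b=(-3)^n\delta$,
\begin{equation}
\label{E:refined}
	\Average_{F \in \scriptF} \#K_{2n}(\cO_F)_3 = 3^{-u} +
	\begin{cases}
	3, & \textup{if $(-3)^n \delta \in \Q_3^{\times 2}$;} \\
	1, & \textup{otherwise.}
	\end{cases}
\end{equation}
The four cosets of $\Q_3^{\times 2}$ have $q=1,1,3,3$, so by
Proposition~\ref{P:quadratic} they contain proportions
$\frac38,\frac38,\frac18,\frac18$ of the fields of each signature. The first
case of \eqref{E:refined} occurs for exactly one coset, which has $q=1$ for
$n$ even and $q=3$ for $n$ odd. The mean over all fields of the given
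signature is therefore $3^{-u}+\frac74$ for $n$ even, and $3^{-u}+\frac54$ for
$n$ odd. For real and imaginary fields, respectively, this is
\[
	\tfrac13+\tfrac74=\tfrac{25}{12}, \quad 1+\tfrac74=\tfrac{11}{4}
	\quad \textup{($n$ even)}; \qquad
	1+\tfrac54=\tfrac94, \quad \tfrac13+\tfrac54=\tfrac{19}{12}
	\quad \textup{($n$ odd)}.
\]
Theorem~\ref{T:main} follows. \qed

\begin{thebibliography}{JKPSZ20}

\bibitem[BKLS19]{BKLS19}
M.~Bhargava, Z.~Klagsbrun, R.~J. Lemke Oliver, and A.~Shnidman,
\emph{$3$-isogeny Selmer groups and ranks of abelian varieties in quadratic
twist families over a number field},
Duke Math.\ J. \textbf{168} (2019), 2951--2989.

\bibitem[BST13]{BST13}
M.~Bhargava, A.~Shankar, and J.~Tsimerman,
\emph{On the Davenport--Heilbronn theorems and second order terms},
Invent.\ Math. \textbf{193} (2013), 439--499.

\bibitem[Bor74]{Bo74}
A.~Borel, \emph{Stable real cohomology of arithmetic groups},
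Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ (4) \textbf{7} (1974), 235--272.

\bibitem[Bro92]{Br92}
J.~Browkin, \emph{On the $p$-rank of the tame kernel of algebraic number
fields}, J.\ Reine Angew.\ Math. \textbf{432} (1992), 135--149.

\bibitem[CL84]{CL84}
H.~Cohen and H.~W. Lenstra, Jr.,
\emph{Heuristics on class groups of number fields},
Number theory, Noordwijkerhout 1983, Lecture Notes in Math., vol.~1068,
Springer, 1984, 33--62.

\bibitem[DH71]{DH71}
H.~Davenport and H.~Heilbronn,
\emph{On the density of discriminants of cubic fields.~II},
Proc.\ Roy.\ Soc.\ London Ser.~A \textbf{322} (1971), 405--420.

\bibitem[JKPSZ20]{JKPSZ20}
B.~W. Jordan, Z.~Klagsbrun, B.~Poonen, C.~Skinner, and Y.~Zaytman,
\emph{Statistics of $K$-groups modulo $p$ for the ring of integers of a
varying quadratic number field},
Tunisian J.\ Math. \textbf{2} (2020), 287--307; corrected version of
August 17, 2025, arXiv:1703.00108.

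\bibitem[Ked07]{Ke07}
K.~S. Kedlaya, \emph{Mass formulas for local Galois representations},
Int.\ Math.\ Res.\ Not. (2007), no.~17.

\bibitem[Keu89]{Ke89}
F.~Keune, \emph{On the structure of the $K_2$ of the ring of integers in a
number field}, $K$-Theory \textbf{2} (1989), 625--645.

\bibitem[Kla17]{Kl17}
Z.~Klagsbrun, \emph{Davenport--Heilbronn theorems for quotients of class
groups}, arXiv:1701.02834.

\bibitem[O'D21]{OD21}
E.~M. O'Dorney, \emph{Reflection theorems for number rings},
arXiv:2107.04727.

\bibitem[{\O}st03]{Os03}
P.~A. {\O}stv{\ae}r, \emph{$K$-groups with finite coefficients and
arithmetic}, Math.\ Scand. \textbf{93} (2003), 41--52.

\bibitem[Qui73]{Qu73}
D.~Quillen, \emph{Finite generation of the groups $K_i$ of rings of algebraic
integers}, Algebraic $K$-theory~I, Lecture Notes in Math., vol.~341,
Springer, 1973, 179--198.

\bibitem[Tat76]{Ta76}
J.~Tate, \emph{Relations between $K_2$ and Galois cohomology},
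Invent.\ Math. \textbf{36} (1976), 257--274.

\bibitem[Var16]{Va16}
I.~Varma, \emph{The mean number of $3$-torsion elements in ray class groups of
quadratic fields}, arXiv:1609.02292.

\bibitem[Wei05]{We05}
C.~Weibel, \emph{Algebraic $K$-theory of rings of integers in local and global
fields}, Handbook of $K$-theory, Springer, 2005, 139--190.

\end{thebibliography}

\end{document}
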